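\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\Ii}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dto}{\overset{d}{\to}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
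\numberwithin{equation}{section}

\title{Monotone chaining for empirical processes\\ of locally stationary time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the functional central limit theorem of Phandoidaen and Richter for locally stationary processes under functional dependence. The chaining runs along nested upper and lower brackets. Every link is then nonnegative and only its lower tail matters, for which a second moment is enough. No function is truncated at any stage. The argument also admits larger function classes than the original one. The printed statement of the theorem omits three uniformity conditions on which its original proof relies. We state them and show by examples that the theorem is false without any one of them.
\end{abstract}

\section{Introduction}

Bracketing entropy is one of the main routes to weak convergence of empirical processes. For independent observations, Ossiander \cite{Oss} showed that a finite $L^2$-bracketing integral suffices. Her proof truncates the links of a chain at levels which change from link to link, so that Bernstein's inequality applies. This adaptive truncation goes back to \cite{Bass} (cf.\ \cite{Pol} for its history). It remains the standard tool under dependence, for instance for $\beta$-mixing sequences \cite{DMR}, nonstationary $\beta$-mixing arrays \cite{PN} and strongly mixing sequences \cite{DKMW}.

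Phandoidaen and Richter \cite{PR} developed a corresponding theory for locally stationary processes (cf.\ \cite{DRW}) under the functional dependence measure of Wu \cite{Wu}. This measure only controls smooth functions of the data, so they replace the usual indicator truncations by a scheme which preserves H\"older continuity. They combine it with a dyadic block decomposition, Bernstein's inequality and a lemma which balances block lengths against truncation levels. The theory was extended to nonsmooth classes in \cite{PR2}, and the same chaining proof is used in the recent work \cite{HR}. We know of no shorter proof of their theorem.

The setting is as follows. Let $\eps_t$, $t\in\Z$, be i.i.d.\ random vectors and let
\[
  X_i=(X_{ij})_{j=1,\dots,d}=J_{i,n}(\eps_i,\eps_{i-1},\dots),\qquad Z_i=(X_i,X_{i-1},\dots),\qquad i\le n,
\]
with measurable $J_{i,n}$. For a function $W$ of the innovations, $W^{*t}$ denotes the result of replacing $\eps_t$ by an independent copy. The functional dependence measure is $\delta^X_\nu(k)=\sup_{i,j}\|X_{ij}-X_{ij}^{*(i-k)}\|_\nu$, and the empirical process is
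\[
  \G_n(f)=\frac1{\sqrt n}\sum_{i=1}^n\{W_i(f)-\E W_i(f)\},\qquad W_i(f)=f(Z_i,i/n),\qquad f\in\sF .
\]

Our proof rests on one observation. If $Y\ge0$ and $\lambda\ge0$, then $e^{-y}\le1-y+y^2/2$ for $y\ge0$ gives
\begin{equation}\label{lowertail}
  \E e^{-\lambda(Y-\E Y)}\le e^{\lambda^2\E Y^2/2}.
\end{equation}
Now let $f_0^+\ge f_1^+\ge\dots\ge f$ be the upper ends of nested brackets around $f$, and write
\[
  \G_n(f-f_0^+)=-\sum_{j\ge1}\G_n(f_{j-1}^+-f_j^+).
\]
The links $f_{j-1}^+-f_j^+$ are nonnegative. An upper bound for the left side therefore involves only their lower tails, which are sub-Gaussian by \eqref{lowertail}. The lower ends of the brackets give the opposite bound. Suprema and infima preserve H\"older conditions, so no smoothness is lost along the chain.

This leads to
\begin{itemize}
\item a one-sided maximal inequality which needs no bound on the functions,
\item a proof of asymptotic tightness without truncation, dyadic blocks or Bernstein's inequality, and
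\item a single central limit theorem which handles both the finite-dimensional distributions and the first level of the chain.
\end{itemize}

The ingredients are not new. Inequality \eqref{lowertail} is classical (cf.\ \cite{Mau}), and the use of H\"older's inequality over independent subfamilies goes back to \cite{Hoe}. The approximation by $q$-dependent variables, with a martingale inequality in $\ell^m$ (cf.\ \cite{Pin,DGVW}) for the remainder, is taken from \cite{LXW,ZW,PR}. Our contribution is the combination of \eqref{lowertail} with monotone brackets. We are not aware of an earlier use of it for this purpose, even for independent data. No result of \cite{PR} is assumed.

Section~\ref{sec:main} states the theorem and compares it with the printed version. Section~\ref{sec:clt} contains the assumptions in time direction and the central limit theorem, and Section~\ref{sec:max} the maximal inequalities. Section~\ref{sec:concl} concludes, and the Appendix gives all proofs in full.

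Throughout, $\|W\|_\nu=(\E|W|^\nu)^{1/\nu}$ and $\|f\|_{2,n}^2=\frac1n\sum_{i=1}^n\|W_i(f)\|_2^2$. For $w\in\R^n$ we put $\|w\|_n^2=\frac1n\sum_iw_i^2$. The bracketing number $\N(\delta,\sF,V)$ is the least number of sets $\{f:l\le f\le l'\}$ with $V(l'-l)\le\delta$ which cover $\sF$, and $\IH=\log\N$. Outer probability is written $\IP^*$, and $C$ denotes constants which do not depend on $i$ or $n$.

\section{The functional central limit theorem}\label{sec:main}

Each $f\in\sF$ has the form $f(z,u)=D_{f,n}(u)\bar f(z,u)$ for $z\in(\R^d)^{\N_0}$ and $u\in[0,1]$, where the measurable function $\bar f$ does not depend on $n$. Fix $s\in(0,1]$, $p\in(1,\infty]$ and a summable sequence $L_j\ge0$, and put
\[
  |z|_L=\sum_{j\ge0}L_j|z_j|_\infty^s,\qquad r=\frac{2p}{p-1}\in[2,\infty).
\]
Then $|\cdot|_L$ is subadditive and $\frac1r+\frac1{2p}=\frac12$. The first assumption is \cite[Assumption 2.2]{PR}.

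\begin{assum}\label{A}
There are a measurable $R\ge0$ and constants $C_{\bar f},C_R,C_X$ such that, for all $f\in\sF$ and all values of the arguments and indices,
\begin{gather*}
  |\bar f(z,u)-\bar f(z',u)|\le|z-z'|_L\,[R(z,u)+R(z',u)],\qquad|\bar f(0,u)|\le C_{\bar f},\\
  R(0,u)\le C_R,\qquad\|R(Z_i,u)\|_{2p}\le C_R,\qquad\|X_{ij}\|_{sr}\le C_X .
\end{gather*}
The numbers $\Delta(k)$ and $\ID_n$ satisfy
\[
  2dC_R\sum_{j=0}^kL_j\,\delta^X_{sr}(k-j)^s\le\Delta(k),\qquad\sup_{f\in\sF}\frac1n\sum_{i=1}^nD_{f,n}(i/n)^2\le\ID_n^2 .
\]
\end{assum}

The size of a bracket is measured by
\[
  V_n(f)=\|f\|_{2,n}+\sum_{k\ge1}\min\{\|f\|_{2,n},\ID_n\Delta(k)\}.
\]
As is implicit in \cite{PR}, $\Delta$ does not depend on $n$ and is summable; without summability $V_n$ is not finite. We write $\beta(q)=\sum_{k\ge q}\Delta(k)$. The envelope of the weights is $w_i^*=\sup_{f\in\sF}|D_{f,n}(i/n)|$.

Since both $f$ and $V_n$ change with $n$, some uniformity is needed. We write $f\sim g$ if $f$ and $g$ lie in the same cell of a given partition.
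\begin{itemize}
\item[(U1)] $\displaystyle\lim_{\sigma\to0}\limsup_{n\to\infty}\int_0^\sigma\sqrt{\IH(\delta,\sF,V_n)}\,d\delta=0$.
\item[(U2)] $\|w^*\|_n=O(\min\{1,\ID_n\})$ and $\max_iw_i^*=o(\sqrt n)$.
\item[(U3)] For every $\tau>0$ there is a finite partition of $\sF$, not depending on $n$, such that $\limsup_n\sup_{f\sim g}\Var\G_n(f-g)\le\tau$.
\end{itemize}

\begin{thm}\label{main}
Suppose that Assumptions \ref{A}, \ref{B}, \ref{C} and \ref{D} hold, together with {\rm(U1)} and {\rm(U2)}. If {\rm(U3)} holds, then
\[
  [\G_n(f)]_{f\in\sF}\dto[\G(f)]_{f\in\sF}\quad\text{in }\ell^\infty(\sF),
\]
where $\G$ is a tight centered Gaussian process with
\[
  \Cov(\G(f),\G(g))=\lim_{n\to\infty}\Cov(\G_n(f),\G_n(g)).
\]
Conversely, this convergence implies {\rm(U3)}.
\end{thm}

In the stationary case all additional conditions are automatic, and we recover \cite[Corollary 2.4]{PR} unchanged.

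\begin{cor}\label{stat}
Let $X_i=J(\eps_i,\eps_{i-1},\dots)$, $f(z,u)=\bar f(z)$ and $\ID_n=1$, so that $V_n=V$ does not depend on $n$. If Assumption \ref{A} holds and $\int_0^1\sqrt{\IH(\delta,\sF,V)}\,d\delta<\infty$, then $\G_n$ converges in $\ell^\infty(\sF)$ to a tight centered Gaussian process with covariances $\sum_{k\in\Z}\Cov(\bar f(Z_0),\bar g(Z_k))$.
\end{cor}

\subsection{Comparison with the printed statement}

In place of (U1)--(U3), Theorem 2.3 of \cite{PR} asks only for
\begin{equation}\label{printed}
  \sup_n\int_0^1\sqrt{\IH(\delta,\sF,V_n)}\,d\delta<\infty .
\end{equation}
Its proof, however, rests on Corollary 4.5 there and relies on all three conditions.
\begin{itemize}
\item The proof of that corollary takes the entropy integral over $[0,\sigma]$ to vanish uniformly in $n$ as $\sigma\to0$. This gives (U1).
\item The hypotheses of that corollary contain (U2). If the weight $D_{f,n}$ is the same for all $f$, then (U2) already follows from Assumptions \ref{A} and \ref{D}.
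\item The corollary gives equicontinuity for a distance which changes with $n$, and (U3) is needed to turn this into tightness. Since (U3) is necessary, it costs no generality. By \eqref{var} below, it holds whenever $\sF$ is totally bounded for $\sup_n\|\cdot\|_{2,n}$.
\end{itemize}
Conditions like (U1) and (U3) are customary for triangular arrays (cf.\ \cite[Section 2.11]{VW} and \cite{PN}). The following example shows that the printed statement is false when read literally, and that none of the three conditions can be deleted.

\begin{ex}
Let the $X_i$ be real and i.i.d., and let $\bar f$ be a $1$-Lipschitz function of $z_0$ which vanishes at $0$. We may take $\Delta(k)=0$ for $k\ge1$, so that $V_n=\|\cdot\|_{2,n}$. Index $\sF$ by countably many pairs $f=(m,\phi)$ with $m\ge2$, and put
\[
  D_{f,n}(u)=1+\Ii_{\{n=m\}}\phi(u),\qquad e_{m,k}=\Ii_{((k-1)/m,\,k/m]}.
\]
For fixed $f$, the weight is $1$ for all but one $n$. In each case below, all hypotheses of \cite[Theorem 2.3]{PR} hold with $\ID_n=2$. A weak limit would satisfy $\G(f)=\G(g)$ a.s.\ whenever $\bar f=\bar g$. Convergence would therefore force $T_n=\sup_{\bar f=\bar g}|\G_n(f-g)|\to0$ in probability.

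(a) \emph{Only {\rm(U1)} fails.} Let the $X_i$ be fair signs, $\bar f=z_0$ and $\phi=m^{-1/2}\sum_ka_ke_{m,k}$ with $a\in\{-1,1\}^m$. For given $n$ there are at most $2^n+1$ distinct functions, all in one bracket of size $2/\sqrt n$. This gives \eqref{printed} and (U3). The choice $a_k=X_k$ shows that $T_n\ge1$ for $n\ge2$.

(b) \emph{Only {\rm(U2)} fails.} Let the $X_i$ be standard exponential, $\bar f=(z_0-\log m)_+$ and $\phi=\sqrt m\,e_{m,k}$ with $1\le k\le m$. The functions $\bar f$ decrease in $m$ and satisfy $\|\bar f\|_{2,n}^2=2/m$. Any $j$ of the functions with $m=n$ lie, together with their common $\bar f$, in a bracket of size $\sqrt{2j/n}$. Hence $\N(\delta,\sF,V_n)\le C\delta^{-2}$ for $\delta\le1$, and (U1) and (U3) hold. But $T_n\ge\max_{k\le n}(X_k-\log n)_+-(X_1-\log n)_+$, which does not tend to $0$.

(c) \emph{Only {\rm(U3)} fails.} Let the $X_i$ be standard normal, $\bar f=z_0$ and $\phi=1$. For given $n\ge2$ there are just two distinct functions, and $T_n=|n^{-1/2}\sum_iX_i|$.
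\end{ex}

\subsection{A smaller distance}\label{sec:smaller}

The same proof gives Theorem \ref{main} with $V_n$ replaced by
\[
  \tilde V_n(f)=\inf_{q\in\N}\big\{\sqrt q\,\|f\|_{2,n}+\ID_n\beta(q)\big\}.
\]
For nonincreasing $\Delta$ we have $\tilde V_n\le V_n$ by \eqref{vq} below. Let $\ID_n$ be constant and $x=\|f\|_{2,n}$ small. If $\Delta(k)=k^{-\alpha}$ for $k\ge1$, with $\alpha>1$, the order of the distance drops from $x^{1-1/\alpha}$ to $x^{1-1/(2\alpha-1)}$. For geometric decay it drops from $x\log(1/x)$ to $x\sqrt{\log(1/x)}$.

\section{A central limit theorem for locally stationary processes}\label{sec:clt}

The remaining assumptions are those of \cite[Assumptions 3.1--3.3]{PR}. The last one is weakened by leaving out requirements which we do not use.

\begin{assum}\label{B}
There are stationary processes $\tilde X_i(u)=J(\eps_i,\eps_{i-1},\dots;u)$, $u\in[0,1]$, and $\varsigma\in(0,1]$ such that for $1\le i\le n$ and $u,v\in[0,1]$,
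\[
  \big\||X_i-\tilde X_i(i/n)|_\infty\big\|_{sr}\le Cn^{-\varsigma},\qquad\big\||\tilde X_i(u)-\tilde X_i(v)|_\infty\big\|_{sr}\le C|u-v|^\varsigma .
\]
With $\tilde Z_i(u)=(\tilde X_i(u),\tilde X_{i-1}(u),\dots)$, we have $\sup_{u,v}\|R(\tilde Z_0(v),u)\|_{2p}<\infty$.
\end{assum}

\begin{assum}\label{C}
For each $f\in\sF$ there is $C_f<\infty$ such that for all $u,u',v$,
\[
  \|\bar f(\tilde Z_0(v),u)-\bar f(\tilde Z_0(v),u')\|_2\le C_f|u-u'|^\varsigma .
\]
\end{assum}

\begin{assum}\label{D}
For each $f\in\sF$, the sequence $\frac1n\sum_iD_{f,n}(i/n)^2$ is bounded, and the supremum norm and total variation of $D_{f,n}$ are $o(\sqrt n)$. With
\[
  c_{fg}(u)=\sum_{k\in\Z}\Cov\big(\bar f(\tilde Z_0(u),u),\bar g(\tilde Z_k(u),u)\big),
\]
one of the following alternatives holds for all $f,g\in\sF$.
\begin{enumerate}
\item[(i)] Global case: $\int_0^1D_{f,n}D_{g,n}c_{fg}\,du$ converges to a limit $\Sigma_{fg}$.
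\item[(ii)] Local case: the weights vanish outside $[v-h_n,v+h_n]$, where $v$ is fixed and $h_n\to0$, and $c_{fg}(v)\int_0^1D_{f,n}D_{g,n}\,du$ converges to a limit $\Sigma_{fg}$.
\end{enumerate}
\end{assum}

We work in a class which contains the ends of brackets as well as $\sF$. Only the arguments $u=i/n$ and $z$ with $|z|_L<\infty$ matter, because $|Z_i|_L<\infty$ a.s.

\begin{defi}
For $w\in[0,\infty)^n$, let $\sL(w)$ consist of all $g$ such that for $i=1,\dots,n$,
\[
  |g(z,\tfrac in)-g(z',\tfrac in)|\le w_i|z-z'|_L\,[R(z,\tfrac in)+R(z',\tfrac in)],\qquad|g(0,\tfrac in)|\le w_iC_{\bar f}.
\]
\end{defi}

We have $\sF\subset\sL(w^*)$ and $\sL(w)\pm\sL(w')\subset\sL(w+w')$. Moreover, $\sL(w)$ is closed under arbitrary pointwise suprema and infima. Its members are measurable, since they are Lipschitz for the separable pseudometric $|z-z'|_L$ on each set $\{R(\cdot,i/n)\le m\}$.

\begin{thm}\label{clt}
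Let Assumptions \ref{A} and \ref{B} hold.
\begin{enumerate}
\item[(i)] Let $g_n\in\sL(w)$, where $w=w^{(n)}$ satisfies $\|w\|_n=O(1)$ and $\max_iw_i=o(\sqrt n)$. Then $\Var\G_n(g_n)$ is bounded. Along any subsequence on which it tends to some $\theta^2$, we have $\G_n(g_n)\dto N(0,\theta^2)$.
\item[(ii)] If Assumptions \ref{C} and \ref{D} also hold, then $\Cov(\G_n(f),\G_n(g))\to\Sigma_{fg}$ for $f,g\in\sF$. The finite-dimensional distributions of $\G_n$ converge to centered normal laws with these covariances.
\end{enumerate}
\end{thm}

\section{Maximal inequalities and asymptotic tightness}\label{sec:max}

\subsection{Maximal inequalities}

For nonnegative functions, the lower deviations of $\G_n$ obey a bound of Gaussian type for every $n$.

\begin{thm}\label{finite}
Let Assumption \ref{A} hold, and let $\|w\|_n\le K\ID_n$ with $K\ge1$. Let $\sA\subset\sL(w)$ be a finite set of nonnegative functions, and put $H=1+\log|\sA|$ and $x=\max_{g\in\sA}\|g\|_{2,n}$. Then for every $q\in\N$,
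\begin{equation}\label{fin1}
  \E\max_{g\in\sA}(-\G_n(g))_+\le3\sqrt H\,\big(\sqrt q\,x+\|w\|_n\beta(q)\big).
\end{equation}
Furthermore,
\begin{equation}\label{fin2}
  \E\max_{g\in\sA}(-\G_n(g))_+\le3K\sqrt H\,\max_{g\in\sA}V_n(g).
\end{equation}
\end{thm}

The proofs in \cite{PR} take $\Delta$ to be nonincreasing (see the proof of Lemma 7.2 there). In that case \eqref{fin2} follows from \eqref{fin1} by a choice of $q$. Section \ref{app:nonmon} treats arbitrary $\Delta$ and is needed for nothing else.

For infinite classes, put $I_n(\sigma)=\int_0^\sigma\big(1+\sqrt{\IH(\delta,\sF,V_n)}\big)\,d\delta$.

\begin{thm}\label{chain}
Let Assumption \ref{A} hold, let $\|w^*\|_n\le K\ID_n$ with $K\ge1$, and let $I_n(\sigma)<\infty$. Then there are a partition of $\sF$ into at most $\N(\sigma,\sF,V_n)$ cells $A$, functions $b_A\in\sL(2w^*)$ with $V_n(b_A)\le\sigma$, and a random variable $U_n\ge0$ with $\E U_n\le96KI_n(\sigma)$, such that
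\[
  \omega_n(\sigma):=\max_A\sup_{f,g\in A}|\G_n(f-g)|\le U_n+\max_A\G_n(b_A).
\]
\end{thm}

\subsection{Asymptotic tightness}

Under (U1), the number of cells stays bounded as $n\to\infty$. The last term above is then controlled by Theorem \ref{clt}(i).

\begin{cor}\label{equi}
Let Assumptions \ref{A} and \ref{B} hold, together with {\rm(U1)} and {\rm(U2)}. For every $\eta>0$ there is $\tau>0$ such that, for any sets $\sP_n\subset\sF\times\sF$,
\[
  \limsup_n\sup_{(f,g)\in\sP_n}\Var\G_n(f-g)\le\tau\quad\Longrightarrow\quad\limsup_n\IP^*\Big(\sup_{(f,g)\in\sP_n}|\G_n(f-g)|>\eta\Big)\le\eta .
\]
In particular, $\G_n$ is asymptotically equicontinuous with respect to $V_n$.
\end{cor}

\section{Conclusion}\label{sec:concl}

Truncation enters the usual bracketing proofs because both tails of each link are estimated. With monotone brackets only the lower tail occurs, and dependence can be handled by one $q$-dependent approximation per link. For independent observations, \eqref{lowertail} and Section \ref{app:chain} give a proof of Ossiander's theorem in the same way, with no smoothness condition. We expect the device to be useful for other notions of dependence under which a lower tail bound for nonnegative sums is available.

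\section{Appendix}

\subsection{Projections}

For a finite set $\sA\subset\sL(w)$, H\"older's inequality and Assumption \ref{A} give
\begin{equation}\label{dep}
  \Big\|\max_{g\in\sA}|W_i(g)-W_i(g)^{*(i-k)}|\Big\|_2\le2C_Rw_i\,\big\||Z_i-Z_i^{*(i-k)}|_L\big\|_r\le w_i\Delta(k).
\end{equation}
The operators $P_tW=\E[W\mid\eps_t,\eps_{t+1},\dots]-\E[W\mid\eps_{t+1},\eps_{t+2},\dots]$ are mutually orthogonal projections in $L^2$. Since $P_tW=\E[W-W^{*t}\mid\eps_t,\eps_{t+1},\dots]$, Jensen's inequality yields
\begin{equation}\label{proj}
  \Big\|\max_{g\in\sA}|P_{i-k}W_i(g)|\Big\|_2\le w_i\Delta(k).
\end{equation}
Put $M_k(g)=n^{-1/2}\sum_iP_{i-k}W_i(g)$ and $Y_i(g)=\E[W_i(g)\mid\eps_{i-q+1},\dots,\eps_i]$. By martingale convergence,
\[
  \G_n(g)=\sum_{k\ge0}M_k(g),\qquad\G_{n,q}(g):=\frac1{\sqrt n}\sum_{i=1}^n\{Y_i(g)-\E Y_i(g)\}=\sum_{k<q}M_k(g).
\]
By orthogonality,
\begin{equation}\label{Mk}
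  \|M_k(g)\|_2\le\|w\|_n\Delta(k),\qquad\sum_{k\ge0}\|M_k(g)\|_2^2\le\|g\|_{2,n}^2 .
\end{equation}
If $\|w\|_n\le K\ID_n$ with $K\ge1$, it follows that
\begin{equation}\label{var}
  \|\G_n(g)\|_2\le\sum_{k\ge0}\|M_k(g)\|_2\le K\min\{V_n(g),\tilde V_n(g)\},\qquad g\in\sL(w).
\end{equation}
For the bound with $\tilde V_n$, apply the Cauchy--Schwarz inequality to the first $q$ terms.

\subsection{Proof of Theorem \ref{finite}}

\emph{The $q$-dependent part.} The variables $Y_i(g)$ are nonnegative, and $\frac1n\sum_i\E Y_i(g)^2\le x^2$. Those whose indices lie in one residue class modulo $q$ are independent. H\"older's inequality over the $q$ classes and \eqref{lowertail} give, for $\lambda>0$,
\[
  \E e^{-\lambda\G_{n,q}(g)}\le\prod_{i=1}^n\Big(\E e^{-q\lambda(Y_i(g)-\E Y_i(g))/\sqrt n}\Big)^{1/q}\le e^{q\lambda^2x^2/2}.
\]
By Jensen's inequality,
\[
  \lambda\,\E\max_g(-\G_{n,q}(g))_+\le\log\big(1+|\sA|e^{q\lambda^2x^2/2}\big)\le H+q\lambda^2x^2/2 .
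\]
Optimizing in $\lambda$ yields $\E\max_g(-\G_{n,q}(g))_+\le\sqrt{2qH}\,x$.

\emph{The remainder.} For $m\ge2$, the $\ell^m$-norm on $\R^{\sA}$ satisfies
\[
  |a+b|_m^2\le|a|_m^2+\langle\nabla|a|_m^2,b\rangle+(m-1)|b|_m^2
\]
(cf.\ \cite{DGVW}). Take $m=2H$, so that $|b|_\infty^2\le|b|_m^2\le e|b|_\infty^2$. For fixed $k$, the vectors $(P_{i-k}W_i(g))_{g\in\sA}$ are martingale differences in the order $i=n,n-1,\dots,1$. When they are added one at a time, the linear terms have mean zero. With \eqref{proj} we obtain
\[
  \E\max_gM_k(g)^2\le2eH\,\|w\|_n^2\Delta(k)^2 .
\]
Summing the square roots over $k\ge q$ gives $\E\max_g|\G_n(g)-\G_{n,q}(g)|\le3\sqrt H\|w\|_n\beta(q)$. This proves \eqref{fin1}.

\emph{Choice of $q$.} We may assume $x>0$. If $\Delta$ is nonincreasing, let $q\ge1$ be minimal with $\ID_n\Delta(q)\le x$. Then
\begin{equation}\label{vq}
  \max_gV_n(g)=qx+\ID_n\beta(q),
\end{equation}
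and \eqref{fin2} follows. For other $\Delta$, see Section \ref{app:nonmon}.\qed

\subsection{Proof of Theorem \ref{chain}}\label{app:chain}

Put $\delta_j=2^{-j}\sigma$ and $N_j=\N(\delta_j,\sF,V_n)$. For each $j\ge0$, partition $\sF$ into $N_j$ sets, each contained in a $\delta_j$-bracket. Let $A_j(f)$ be the intersection of the sets at levels $0,\dots,j$ which contain $f$. Let $f_j^+$ and $f_j^-$ be the pointwise supremum and infimum of $A_j(f)$. These functions belong to $\sL(w^*)$, and
\[
  f_0^-\le f_1^-\le\dots\le f\le\dots\le f_1^+\le f_0^+,\qquad V_n(f_j^+-f_j^-)\le\delta_j .
\]
For every $J\ge1$,
\[
  \G_n(f-f_0^+)=-\sum_{j=1}^J\G_n(f_{j-1}^+-f_j^+)-\G_n(f_J^+-f).
\]
Since $f_J^+-f\ge0$, the last term satisfies $-\G_n(f_J^+-f)\le\sqrt n\,\|f_J^+-f\|_{2,n}\le\sqrt n\,\delta_J$. Letting $J\to\infty$, we obtain
\[
  \G_n(f-f_0^+)\le U^+:=\sum_{j\ge1}\max_{f\in\sF}\big(-\G_n(f_{j-1}^+-f_j^+)\big)_+ .
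\]
The $j$th maximum runs over at most $N_0\cdots N_j$ functions. They are nonnegative, lie in $\sL(2w^*)$ and have $V_n$-size at most $\delta_{j-1}$. By \eqref{fin2},
\[
  \E U^+\le6K\sum_{j\ge1}\delta_{j-1}\Big(1+\sum_{l=0}^j\sqrt{\log N_l}\Big)\le6K\Big(2\sigma+4\sum_{l\ge0}\delta_l\sqrt{\log N_l}\Big)\le48KI_n(\sigma).
\]
The same argument with the links $f_j^--f_{j-1}^-\ge0$ gives $\G_n(f_0^--f)\le U^-$ for all $f$, where $\E U^-\le48KI_n(\sigma)$.

For a cell $A$ of level $0$, put $b_A=\sup A-\inf A$. If $f,g\in A$, then
\[
  \G_n(f-g)=\G_n(f-f_0^+)+\G_n(b_A)+\G_n(g_0^--g)\le U^++\G_n(b_A)+U^- .
\]
The right side is symmetric in $f$ and $g$, so $U_n=U^++U^-$ has the required properties.\qed

\subsection{Proof of Theorem \ref{clt}}

Assumption \ref{B} for the lags $j<i$, and the moment bounds for the lags $j\ge i$, give
\begin{equation}\label{approx}
  \big\||Z_i-\tilde Z_i(i/n)|_L\big\|_r\le\rho_i:=C\sum_{j\ge0}L_j\min\Big\{1,\frac{j+1}i\Big\}^{\varsigma s},\qquad1\le i\le n .
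\end{equation}
By dominated convergence, $\rho_i\to0$ as $i\to\infty$. We shall twice use the following elementary fact: if $e_i\to0$ and the numbers $\kappa_{in}\ge0$ satisfy $\sum_i\kappa_{in}=O(1)$ and $\max_i\kappa_{in}\to0$, then $\sum_i\kappa_{in}e_i\to0$.

(i) By \eqref{Mk}, $\|\G_n(g_n)\|_2\le C\beta(0)$ and $\|\G_n(g_n)-\G_{n,q}(g_n)\|_2\le C\beta(q)$. Passing to a further subsequence, we may assume that $\Var\G_{n,q}(g_n)\to\theta_q^2$ for every $q$. Since $\beta(q)\to0$, we have $\theta_q^2\to\theta^2$, and it suffices to show that $\G_{n,q}(g_n)\dto N(0,\theta_q^2)$ for fixed $q$.

We use the central limit theorem for $m$-dependent arrays \cite[Theorem 1.1]{Jan}, which goes back to \cite{Orey}. It states that, for fixed $m$, the row sums of a centered $m$-dependent array converge to $N(0,\theta_q^2)$ if their variances tend to $\theta_q^2>0$ and Lindeberg's condition holds. The case $\theta_q=0$ is trivial. Only Lindeberg's condition remains to be checked.

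Write $W_i=W_i(g_n)$ and $Y_i=Y_i(g_n)$, and let $B_i=\{|Y_i-\E Y_i|>\eta\sqrt n\}$ for some $\eta>0$. Comparing $Z_i$ with $0$ gives
\[
  |W_i|\le w_i\big\{C_{\bar f}+|Z_i|_L\,(R(Z_i,i/n)+C_R)\big\}.
\]
Hence $\|W_i\|_2\le Cw_i$, and $\max_i\IP(B_i)\to0$ by Chebyshev's inequality. Conditional Jensen, H\"older's inequality and \eqref{approx} yield
\[
  \|(Y_i-\E Y_i)\Ii_{B_i}\|_2\le\|(W_i-\E W_i)\Ii_{B_i}\|_2\le Cw_i\Big(\IP(B_i)^{1/2}+\rho_i+\big\||\tilde Z_i(i/n)|_L\Ii_{B_i}\big\|_r\Big).
\]
The map $u\mapsto|\tilde Z_0(u)|_L$ is continuous from $[0,1]$ to $L^r$, so the $r$th powers of these variables are uniformly integrable. By stationarity, the last norm therefore tends to $0$ uniformly in $i$. Also $\frac1n\sum_iw_i^2\rho_i^2\to0$. Thus $\frac1n\sum_i\E[(Y_i-\E Y_i)^2\Ii_{B_i}]\to0$, as required.

(ii) Put $a_i=D_{f,n}(i/n)$, $b_i=D_{g,n}(i/n)$, $\xi_i=W_i(\bar f)$ and $\zeta_i=W_i(\bar g)$ for $1\le i\le n$, and set these to zero for other $i$. Then
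\[
  \Cov(\G_n(f),\G_n(g))=\sum_{k\in\Z}T_{n,k},\qquad T_{n,k}=\frac1n\sum_ia_ib_{i+k}\Cov(\xi_i,\zeta_{i+k}).
\]
Expanding in the projections $P_t$ and using \eqref{proj}, we find
\[
  |\Cov(\xi_i,\zeta_{i+k})|\le\Gamma_k:=\sum_{j\ge0}\Delta(j)\Delta(j+|k|),\qquad\sum_k\Gamma_k<\infty .
\]

Let $c_k(u)$ be the $k$th term of the series $c_{fg}(u)$. By H\"older's inequality and Assumptions \ref{A}, \ref{B} and \ref{C}, the map $u\mapsto\bar f(\tilde Z_0(u),u)$ is continuous in $L^2$. By \eqref{approx}, $\|\xi_i-\bar f(\tilde Z_i(i/n),i/n)\|_2\le C\rho_i$. The same holds for $g$. Hence $c_k$ is continuous, and for fixed $k$,
\[
  |\Cov(\xi_i,\zeta_{i+k})-c_k(i/n)|\le e_i\qquad(1\le i,\,i+k\le n),
\]
where $e_i\to0$ does not depend on $n$. Letting $i\to\infty$ with $i/n\to u$ shows that $|c_k(u)|\le\Gamma_k$. In particular, $c_{fg}$ is continuous.

Writing $\mathrm{TV}$ for total variation, Assumption \ref{D} gives
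\[
  \int_0^1\big(D_{g,n}(u)-b_{\lceil nu\rceil+k}\big)^2du\le\frac{|k|+1}n\Big(\mathrm{TV}(D_{g,n})^2+\sup_uD_{g,n}(u)^2\Big)\to0,
\]
and likewise for $f$. The weights are therefore bounded in $L^2[0,1]$, and
\[
  T_{n,k}=\frac1n\sum_ia_ib_{i+k}c_k(i/n)+o(1)=\int_0^1D_{f,n}D_{g,n}c_k\,du+o(1).
\]
Both $T_{n,k}$ and the integral are bounded by $C\Gamma_k$, with $C$ independent of $k$. Summing over $k$ gives
\[
  \Cov(\G_n(f),\G_n(g))=\int_0^1D_{f,n}D_{g,n}c_{fg}\,du+o(1).
\]
This tends to $\Sigma_{fg}$, by definition in the global case and by continuity of $c_{fg}$ at $v$ in the local case.

Finally, a linear combination $\sum_l\lambda_lf_l$ belongs to $\sL(w)$ with $w_i=\sum_l|\lambda_lD_{f_l,n}(i/n)|$. Part (i) and the Cram\'er--Wold device complete the proof.\qed

\subsection{Proofs of Corollary \ref{equi} and of the main results}

\begin{proof}[Proof of Corollary \ref{equi}]
By (U2), there is $K\ge1$ with $\|w^*\|_n\le K\ID_n$ for large $n$. Put $I(\sigma)=\limsup_nI_n(\sigma)$ and $N(\sigma)=\limsup_n\N(\sigma,\sF,V_n)$. Then $\sigma^2\log N(\sigma)\le I(\sigma)^2$, and $I(\sigma)\to0$ as $\sigma\to0$ by (U1).

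Take the partition of Theorem \ref{chain} and put $t=\eta/5$. By \eqref{var}, $\|\G_n(b_A)\|_2\le2K\sigma$. Applying Theorem \ref{clt}(i) along subsequences to the cell with the largest probability gives
\[
  \limsup_n\max_A\IP(\G_n(b_A)>t)\le e^{-t^2/(8K^2\sigma^2)}.
\]
By Markov's inequality and a union bound,
\[
  \limsup_n\IP^*(\omega_n(\sigma)>2t)\le\frac{96KI(\sigma)}t+\exp\Big(\frac{I(\sigma)^2-t^2/(8K^2)}{\sigma^2}\Big).
\]
Fix $\sigma$ so small that the right side is at most $\eta/2$.

For each pair of cells $A,A'$ such that $A\times A'$ meets $\sP_n$, select one element $(f',g')$ of the intersection. For large $n$, at most $N(\sigma)^2$ pairs are selected, and
\[
  \sup_{(f,g)\in\sP_n}|\G_n(f-g)|\le2\omega_n(\sigma)+\max_{(f',g')}|\G_n(f'-g')|.
\]
By Chebyshev's inequality, the claim holds with $\tau=\eta t^2/(2N(\sigma)^2)$. For equicontinuity, take $\sP_n=\{(f,g):V_n(f-g)\le\sqrt\tau/(2K)\}$ and use \eqref{var}.
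\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \cite[Theorem 18.14]{V}, $\G_n$ converges in $\ell^\infty(\sF)$ to a tight limit if and only if two conditions hold. First, its finite-dimensional distributions converge. Second, for all $\eta,\eta'>0$ there is a finite partition of $\sF$ with
\begin{equation}\label{tight}
  \limsup_n\IP^*\Big(\sup_{f\sim g}|\G_n(f-g)|>\eta\Big)\le\eta'.
\end{equation}
The first condition is Theorem \ref{clt}(ii), which also identifies the limit. The second follows from (U3) and Corollary \ref{equi} with $\sP_n=\{(f,g):f\sim g\}$.

Conversely, take a partition satisfying \eqref{tight} with $\eta=\sqrt\tau$ and $\eta'=1/4$. If it violated (U3), there would be pairs $f_n\sim g_n$ with $\Var\G_n(f_n-g_n)\to\theta^2>\tau$ along a subsequence. By Theorem \ref{clt}(i), $\IP(|\G_n(f_n-g_n)|>\sqrt\tau)$ would then tend to a limit of at least $\IP(|N(0,1)|>1)>1/4$. This contradicts \eqref{tight}.
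\end{proof}

\begin{proof}[Proof of Corollary \ref{stat}]
Assumptions \ref{B}--\ref{D} hold with $\tilde X_i(u)=X_i$ and $D_{f,n}=1$. Conditions (U1) and (U2) are immediate. A partition into small brackets gives (U3) by \eqref{var}.
\end{proof}

These proofs use only four properties of $V_n$: it is a nondecreasing function of $\|\cdot\|_{2,n}$, it dominates $\|\cdot\|_{2,n}$, and it satisfies \eqref{fin2} and \eqref{var}. By \eqref{fin1} and \eqref{var}, $\tilde V_n$ has the same properties. This proves the claim of Section \ref{sec:smaller}.

\subsection{Dependence coefficients which are not monotone}\label{app:nonmon}

We prove \eqref{fin2} for arbitrary summable $\Delta$ by the sequential coupling of Marton \cite{Mar}. Add the zero function to $\sA$. Conditioning on $\eps_{-T},\dots,\eps_n$ preserves nonnegativity and \eqref{dep}, and does not increase $L^2$-norms. Letting $T\to\infty$ at the end, we may thus assume that $W_i(g)=W_i(g;\eps)$ depends on finitely many innovations. Let $\mu$ be their common law, and let $\gamma\in\sA$ maximize $-\G_n(g)$.

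Given $\gamma$ and $\eps_{<t}$, the variable $\eps_t$ has a $\mu$-density $\varphi_t$. Put $\kappa_t=\E\int\varphi_t\log\varphi_t\,d\mu$. By the chain rule, $\sum_t\kappa_t$ is the entropy of $\gamma$, which is at most $H$. Given $\gamma$, generate pairs $(\eps_t,\eps_t')$ in increasing order of $t$, each as a maximal coupling of $\varphi_t\mu$ and $\mu$. Then $(\gamma,\eps)$ keeps its law. Moreover, $\eps'_{>t}$ is i.i.d.\ with law $\mu$ and independent of $\gamma$ and of all pairs up to time $t$. So each hybrid $\eps^t=(\eps_{\le t},\eps'_{>t})$ has the law of $\eps$, and
\begin{equation}\label{coup}
  \E\max_g(-\G_n(g))=\frac1{\sqrt n}\sum_i\E\big[W_i(\gamma;\eps')-W_i(\gamma;\eps)\big].
\end{equation}

Let $O_t=\{\eps_t\ne\eps_t'\}$, and let $Q_{i,t}(e)=\max_g|W_i(g;e)-\int W_i(g;e)\,\mu(de_t)|$. By \eqref{dep}, $\|Q_{i,i-k}(\eps)\|_2\le w_i\Delta(k)$. For any set $S\subset\N_0$ of lags, writing $t=i-k$,
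\begin{equation}\label{split}
  W_i(\gamma;\eps')-W_i(\gamma;\eps)\le\sum_{k\in S}W_i(\gamma;\eps')\Ii_{O_t}+\sum_{k\notin S}\big\{Q_{i,t}(\eps^{t-1})+Q_{i,t}(\eps^t)\big\}\Ii_{O_t}.
\end{equation}
Indeed, if $O_{i-k}$ occurs for some $k\in S$, use $W_i(\gamma;\eps)\ge0$. Otherwise, telescope along the hybrids.

Condition on $\gamma$, the pairs before time $t$, and $\eps'_{>t}$. If $\eps_t'$ is also given, $O_t$ has probability $(1-\varphi_t(\eps_t'))_+$. If $\eps_t$ is given instead, it has probability $(1-1/\varphi_t(\eps_t))_+$. Both quantities have mean square at most $2\kappa_t$, because
\[
  \frac{(y-1)^2}{\max\{1,y\}}\le2(y\log y-y+1),\qquad y\ge0 .
\]
Each factor multiplying $\Ii_{O_t}$ in \eqref{split} is measurable for one of these two conditionings. By the Cauchy--Schwarz inequality, the $k$th term of \eqref{split} has mean at most $\|W_i(\gamma;\eps')\|_2\sqrt{2\kappa_{i-k}}$ for $k\in S$, and at most $2w_i\Delta(k)\sqrt{2\kappa_{i-k}}$ for $k\notin S$.

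Since $\gamma$ and $\eps'$ are independent, $\frac1n\sum_i\|W_i(\gamma;\eps')\|_2^2\le x^2$. Apply the Cauchy--Schwarz inequality to the sum over $i$ in \eqref{coup}, and choose $S=\{k:x\le2\|w\|_n\Delta(k)\}$. This gives
\[
  \E\max_g(-\G_n(g))_+\le\sqrt{2H}\sum_{k\ge0}\min\{x,2\|w\|_n\Delta(k)\}\le3K\sqrt H\max_gV_n(g),
\]
which is \eqref{fin2}.\qed

\end{document}
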